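\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HFm}{\mathbb{HF}^-}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Recovering the master complex from lattice homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a plumbing tree with a distinguished vertex $v_0$ such that $G=\Gamma-v_0$ is negative definite. Ozsv\'ath, Stipsicz and Szab\'o proved that the master complex of $\Gamma$ determines the lattice homology of the negative definite trees obtained by framing $v_0$. We sharpen this to an equivalence. A weakened form of the master complex determines the lattice homology of every negative definite graph obtained by attaching a graph at $v_0$. Conversely, the graded ranks of these groups determine the weakened master complex. When $G$ is rational it suffices to attach trees, and when $G$ represents $S^3$ the ranks determine the knot itself.
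\end{abstract}
\maketitle

\section{Introduction}

Much of the computational strength of Heegaard Floer theory comes from surgery formulae, in which one filtered complex attached to a knot computes the invariants of many closed 3-manifolds. Lattice homology is a combinatorial theory for negative definite plumbing graphs, introduced by N\'emethi \cite{N08}. Ozsv\'ath, Stipsicz and Szab\'o gave it a surgery formula. To a forest $\Gamma$ with a distinguished vertex $v_0$ they assign the \emph{master complex}, a doubly filtered complex together with a map $N$. They show that it determines the lattice homology of each negative definite forest obtained by framing $v_0$ \cite[Theorem~1.1]{OSS}.

This picture has since been extended considerably. Zemke identified the lattice homology of plumbing trees with Heegaard Floer homology \cite{Z1}, using a general gluing formula for torus boundaries \cite{Z2}. The knot lattice complex was identified with the knot Floer complex for rational graphs in \cite{OSSL}, and in general by Borodzik, Liu and Zemke \cite{BLZ}. Niemi-Colvin proved invariance and naturality at the level of filtered spaces \cite{NC}.

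The surgery and gluing formulae all pass from a knot to closed manifolds. They leave open how much of the master complex is needed, and how much of it the closed invariants can see. We answer both questions by finding the exact invariant that governs gluing at $v_0$.

A \emph{marked} graph is a graph with framings and a characteristic vector. The connected sum $\Gamma\#\Delta$ of two marked graphs is formed by identifying their distinguished vertices. The \emph{unrolled master complex} (Definition~\ref{def:unrolled}) consists of the data of \cite{OSS} along one orbit of spin$^c$ structures, with a weaker notion of equivalence. An equivalence need only commute with $N$ up to homotopy, and it need not repeat itself when the spin$^c$ structures do.

\begin{thm}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be marked forests with distinguished vertices, and assume that the graphs $G$ and $G'$ obtained by deleting these vertices are negative definite. The following are equivalent.
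\begin{itemize}
\item[(a)] The unrolled master complexes of $\Gamma$ and $\Gamma'$ are equivalent.
\item[(b)] For every marked graph $\Delta$ such that $\Gamma\#\Delta$ and $\Gamma'\#\Delta$ are negative definite, there is an $\F[U]$-module isomorphism $\HFm(\Gamma\#\Delta)\cong\HFm(\Gamma'\#\Delta)$ preserving the $\delta$-grading and the relative Maslov grading.
\item[(c)] For every such $\Delta$, there is an isomorphism of vector spaces preserving these two gradings.
\end{itemize}
\end{thm}

When $\Delta$ is a single vertex, (a)$\Rightarrow$(b) is the theorem of \cite{OSS} under a weaker hypothesis. This direction is a short mapping cone argument. The substance of the theorem is (c)$\Rightarrow$(a): ranks alone recover the filtered differentials and the maps $N$, so no coarser invariant can replace the unrolled master complex. By \cite{BLZ}, these ranks in particular determine the knot Floer complexes along the given orbit.

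As in \cite{N08}, the graph $\Delta$ may have cycles and multiple edges, and the proof of Theorem~\ref{thm:main} uses them. For rational graphs we can do without them. This case includes the connected sums of trefoils studied in \cite{OSS}.

\begin{thm}\label{thm:rational}
Suppose that all components of $G$ and $G'$ are rational. If (c) holds whenever $\Delta$ is a forest, then (a) holds. If moreover $G$ and $G'$ both represent $S^3$, then the two distinguished vertices represent isotopic knots.
\end{thm}

\begin{rem}
We do not know whether forests suffice for arbitrary $G$ and $G'$. In that generality we prove only that they determine the knot lattice homology groups (Proposition~\ref{prop:hfk}). We also do not claim that an equivalence of unrolled master complexes can always be improved to an equivalence in the stricter sense of \cite{OSS}.
\end{rem}

The converse has three ingredients. First, up to a shift in degree, lattice homology of negative definite graphs simulates an arbitrary weight function on a box. Second, weight functions give tests by arbitrary diagrams of spaces. Eilenberg--MacLane spaces convert these into tests by arbitrary complexes over $\F$, including those that do not lift to $\Z$. Third, an argument of Auslander and Bongartz \cite{A,B} recovers an object from the dimensions of its morphism spaces.

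Section~\ref{sec:review} recalls lattice homology. Section~\ref{sec:master} defines the unrolled master complex and proves (a)$\Rightarrow$(b). Section~\ref{sec:tests} constructs the graphs $\Delta$, and Section~\ref{sec:converse} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:rational} treats rational graphs.

\subsection*{Notation}
All chains and homology groups have coefficients in $\F=\Z/2\Z$. Graphs are finite and have no loops. A space is \emph{acyclic} if it has the homology of a point. Primes indicate the objects associated to $\Gamma'$.

\section{Review of lattice homology}\label{sec:review}

Give $\R^V$ its standard decomposition into unit cubes. For a function $\chi\colon\Z^V\to\Z$, the \emph{weight} of a cube is the maximum of $\chi$ on its vertices. Let $S_n(\chi)$ be the union of the cubes of weight at most $n$. We use the same notation for functions defined on a box, or on the product of a box and a lattice.

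A marked graph with vertex set $V$, framings $m_v$ and characteristic vector $K$ defines the function
\begin{equation}\label{eq:chi}
\chi(y)=-\tfrac12\bigl(K(y)+y\cdot y\bigr)=\sum_{v}\Bigl(-m_v\binom{y_v}{2}+c_vy_v\Bigr)-\sum_{\text{edges }vw}y_vy_w .
\end{equation}
Here $c_v=-\frac12(K(v)+m_v)$ can be any integer. The graph is negative definite exactly when $\chi$ tends to $+\infty$. Indeed, if it is not negative definite, some integral $y\ne0$ has $y\cdot y\ge 0$, and then $\chi(ty)+\chi(-ty)\le0$ for all $t$.

The lattice homology of a negative definite marked graph is
\[
\HFm=\bigoplus_{n\in\Z}H_*(S_n(\chi)),
\]
where $U$ acts by the inclusions $S_n\subset S_{n+1}$. A class in $H_\delta(S_n)$ has $\delta$-grading $\delta$ and Maslov grading $\delta-2n+\frac14(K^2+|V|)$. In the notation of \cite{OSS}, the cube with initial vertex $y$ and direction set $E$ is the generator $[K+2y^*,E]$. Thus (c) says that the Betti numbers of the spaces $S_n$ agree after a shift of $n$. The shift may depend on $\Delta$.

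We use two known facts.
\begin{itemize}
\item[(F1)] For a negative definite marked forest, $S_n$ is acyclic for all large $n$. See \cite{N08} or \cite[Sections~2 and~8]{OSS}.
\item[(F2)] For a rational tree, every $S_n$ is empty or acyclic. For an \emph{almost rational} tree, meaning a negative definite tree that becomes rational when one framing is lowered, $H_j(S_n)=0$ for $j>0$. See \cite[Section~4]{N08}.
\end{itemize}

The next lemma eliminates a leaf. It is an elementary instance of the reduction technique of \cite{LN}.

\begin{lem}\label{lem:leaf}
Let $\chi_0\colon\Z^V\to\Z$ be any function, let $v\in V$, and let $\theta(u)=\beta\binom u2+cu$ with $\beta\ge1$. Put
\[
\chi(y,u)=\chi_0(y)+\theta(u)-uy_v,\qquad \chi_1(y)=\min_{u\in\Z}\chi(y,u).
\]
Then projection induces $H_*(S_n(\chi))\cong H_*(S_n(\chi_1))$.
\end{lem}

\begin{proof}
The functions $\theta(u)-ut$ and $\theta(u)-u(t+1)$ are convex, and the largest minimizer of the first also minimizes the second. On a cube $\square\subset\R^V$, the coordinate $y_v$ takes one value or two consecutive values. Hence the convex functions $\chi(y,\cdot)$, for $y$ a vertex of $\square$, have a common minimizer. The fiber of $S_n(\chi)$ over $\square$ is therefore a nonempty interval if $\square\subset S_n(\chi_1)$, and is empty otherwise. Filtering by the dimension of $\square$ gives the claim.
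\end{proof}

\section{The master complex and the connected sum formula}\label{sec:master}

Let $\Gamma$ be a marked graph with distinguished vertex $v_0$, such that $G=\Gamma-v_0$ is negative definite. Let $V$ be the vertex set of $G$. The framing and the value of $K$ at $v_0$ are arbitrary, and serve only as a normalization. Write the function \eqref{eq:chi} as $\chi(x,y)$, with $x\in\Z$ the coordinate of $v_0$ and $y\in\Z^V$. For a cube $\square\subset\R^V$, put
\[
w_x(\square)=\max_{y\in\square\cap\Z^V}\chi(x,y),\qquad \mu(x)=\min_{y}\chi(x,y).
\]
Each $w_x$ filters the cellular chain complex $C$ of $\R^V$. Define finite subcomplexes of $\R^V$ by
\[
B_x(n)=\{w_x\le n\},\qquad A_x(n,n')=B_x(n)\cap B_{x+1}(n').
\]

\begin{defn}\label{def:unrolled}
The \emph{unrolled master complex} of $\Gamma$ is $C$ with the filtrations $(w_x)_{x\in\Z}$. Two of them are \emph{equivalent} if, after adding a constant to $\chi'$, there are chain maps $f_x\colon C\to C'$ for $x\in\Z$ such that
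\begin{itemize}
\item $f_x$ is a homotopy equivalence of complexes doubly filtered by $(w_x,w_{x+1})$;
\item $f_{x-1}$ and $f_x$ are homotopic through a $w_x$-filtered homotopy.
\end{itemize}
\end{defn}

\begin{rem}
Up to a constant, $w_x$ is the weight function of $G$ for the characteristic vector $K+2xv_0^*$. By the formulae of \cite[Section~3]{OSS}, the Alexander grading in this spin$^c$ structure is $w_{x+1}-w_x$ plus a constant. So $(w_x,w_{x+1})$ is the double filtration of the master complex, and $N$ becomes the identity of $C$. A grading preserving equivalence in the sense of \cite{OSS} gives, for suitably chosen markings, an equivalence in which all the $f_x$ are equal.
\end{rem}

In $\Gamma\#\Delta$ the two framings at $v_0$ are added, and so are the two values of the characteristic vectors. Its function \eqref{eq:chi} is therefore $\chi(x,y)+\chi^\Delta(x,y^\Delta)$. Fix $n$. Let $\mathcal B_x\subset C\otimes C^\Delta$ be spanned by the products of cubes with $w_x+w_x^\Delta\le n$, and let $\mathcal A_x=\mathcal B_x\cap\mathcal B_{x+1}$. Sorting cubes by their projection to the $x$-axis gives
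\begin{equation}\label{eq:cone}
C_*\bigl(S_n(\chi+\chi^\Delta)\bigr)=\operatorname{Cone}\Bigl(\bigoplus_x\mathcal A_x\longrightarrow\bigoplus_x\mathcal B_x\Bigr),
\end{equation}
where $\mathcal A_x$ maps by the inclusions to $\mathcal B_x$ and to $\mathcal B_{x+1}$.

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}]
Choose $w_x$-filtered homotopies $h_x$ from $f_{x-1}$ to $f_x$. Map $\mathcal B_x$ to $\mathcal B_x'$ by $f_x\otimes1$, and map $\mathcal A_x$ to $\mathcal A'_x\oplus\mathcal B'_{x+1}$ by $(f_x\otimes1,\,h_{x+1}\otimes1)$. This defines a chain map between the cones \eqref{eq:cone}. It is a quasi-isomorphism, since $f_x\otimes 1$ is a homotopy equivalence on both $\mathcal A_x$ and $\mathcal B_x$. The formula does not depend on $n$, so the map commutes with $U$.
\end{proof}

The implication (b)$\Rightarrow$(c) is immediate. We record one further consequence of \eqref{eq:cone}. The argument for its second part comes from \cite{OSSL}.

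\begin{lem}\label{lem:acyclic}
Suppose that $\Gamma$ is a forest.
\begin{enumerate}
\item For fixed $x$ and $d$, the spaces $B_x(n)$ and $A_x(n,n+d)$ are acyclic for all large $n$.
\item If $G$ is connected and rational, every $A_x(n,n')$ is empty or acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be a single vertex with very negative framing. We can choose its characteristic vector, depending on $x$ and $n'-n$, so that at a suitable level $\mathcal B_x$ and $\mathcal B_{x+1}$ are the chain complexes of $B_x(n)$ and $B_{x+1}(n')$. Let $S$ be the sublevel set of $\Gamma\#\Delta$ at that level. If $H_{j+1}(S)=0$, then \eqref{eq:cone} shows that
\[
H_j(A_x(n,n'))\longrightarrow H_j(B_x(n))\oplus H_j(B_{x+1}(n'))
\]
is injective. Suppose this holds for all $j\geq0$ and the two spaces on the right are acyclic. Then $A_x(n,n')$ is empty or acyclic. Part (1) now follows from (F1), applied to $G$ and to $\Gamma\#\Delta$.

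For (2), if $v_0$ is isolated then $w_{x+1}-w_x$ is constant and (F2) applies directly. Otherwise $v_0$ is a leaf, with neighbor $v$. Lower the framing of $v$ until the fundamental cycle $Z$ of $G$ has coefficient one at $v$ and $Z\cdot v<0$. The graph $G$ remains rational. By Laufer's criterion \cite{L}, it stays rational when the leaf $v_0$ is added, with fundamental cycle $Z+v_0$. Hence $\Gamma\#\Delta$ is almost rational, and (F2) gives the claim.
\end{proof}

\section{Test graphs}\label{sec:tests}

From now on $\Gamma$ and $\Gamma'$ are as in Theorem~\ref{thm:main}. We first show that attaching leaves to a vertex replaces its quadratic term in \eqref{eq:chi} by an arbitrary function.

\begin{lem}\label{lem:star}
Let $I=[a,b]$ be an interval of integers, let $\varphi\colon I\to\Z$ be a function, and let $R>0$. There are an integer $\kappa$ and a marked star, whose leaves have negative framings and are joined to the center by single edges, with the following property. Let $\tilde\varphi(z)$ be the minimum of its function \eqref{eq:chi} over the coordinates of the leaves, when the center has coordinate $z$. Then
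\[
\tilde\varphi(z)-\kappa=\varphi(z)\quad(z\in I),\qquad \tilde\varphi(z)-\kappa\ge R(1+z^2)\quad(z\notin I).
\]
\end{lem}

\begin{proof}
Give $\varphi$ a large value $H$ at $a-1$ and $b+1$. Choose $\alpha\ge H$ such that
\[
n_c=\alpha-\bigl(\varphi(c+1)-2\varphi(c)+\varphi(c-1)\bigr)\ge0\qquad(c\in I).
\]
Extend $\varphi$ to a function $\psi$ on $\Z$ whose second difference is $\alpha$ at each point outside $I$. For $j\ge1$ we have $\psi(b+j)=\varphi(b)+j(H-\varphi(b))+\alpha\binom j2$, and similarly on the left. So $\psi(z)\ge(R+1)(1+z^2)$ outside $I$ if $H$ is large. Comparing second differences, we find integers $\ell$ and $\kappa$ with
\[
\psi(z)+\kappa=\alpha\binom z2+\ell z+\sum_{c\in I}n_c\min(0,c-z).
\]
Give the center the term $\alpha\binom z2+\ell z$. For each $c\in I$, attach $n_c$ leaves with the term $\beta\binom u2+cu$. Such a leaf contributes
\[
\min_{u\in\Z}\Bigl(\beta\binom u2+(c-z)u\Bigr).
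\]
This equals $\min(0,c-z)$ when $|z-c|\le\beta$, and is always at least $\min(0,c-z)-(z-c)^2/2\beta$. For large $\beta$, the total error vanishes on $I$ and is at least $-(1+z^2)$ elsewhere.
\end{proof}

\begin{defn}
A \emph{test} consists of the following data:
\begin{itemize}
\item a box $Q=I_0\times\dots\times I_k$ with integral vertices, whose coordinate $z_0$ is identified with $x$;
\item a function $F(z)=\sum_i\varphi_i(z_i)-\sum_{i<j}e_{ij}z_iz_j$ on $Q\cap\Z^{k+1}$, with integer valued $\varphi_i$ and integers $e_{ij}\ge0$;
\item a union $Q_\partial$ of facets of $Q$, each given by setting some $z_i$ with $i\ge1$ equal to an endpoint of an interval $I_i$ of positive length.
\end{itemize}
It is a \emph{tree test} if the graph with $e_{ij}$ edges between $i$ and $j$ is a forest. Let $T=S_0(\chi+F)\subset Q\times\R^V$, let $T_\partial$ be the part of $T$ over $Q_\partial$, and put
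\[
H_*(\chi;F)=H_*(T,T_\partial).
\]
\end{defn}

\begin{lem}\label{lem:realize}
Fix a test with $I_0=[a,b]$, and add a constant to $\chi'$ so that $\mu'(b)=\mu(b)$. There are a marked graph $\Delta$ and an integer $n$ such that
\begin{enumerate}
\item $\Gamma\#\Delta$ and $\Gamma'\#\Delta$ are negative definite;
\item $\widetilde H_*(S_n(\chi+\chi^\Delta))\cong H_*(\chi;F)$, and likewise for $\chi'$;
\item $\chi+\chi^\Delta$ and $\chi'+\chi^\Delta$ have the same minimum.
\end{enumerate}
For a tree test, $\Delta$ is a forest.
\end{lem}

\begin{proof}
We make four choices of large constants, in order. Each is made to work for both $\chi$ and $\chi'$.

\emph{Step 1: an extra coordinate.} Choose $L\geq 1$ larger than the change in $\mu(z_0)+F(z)$ under any unit step of $z_0$ in $I_0$. Here the other coordinates may lie up to one unit outside their intervals; the change does not involve $\varphi_i$ for $i\ge1$. Add a coordinate $z_*\in[0,L]$, add the term $\varphi_*(z_*)-z_*z_0$ to $F$, and add the facet $z_*=L$ to $Q_\partial$. Set $\varphi_*(0)=0$. Make the other values of $\varphi_*$ so large that $\chi+F>0$ whenever $z_*>0$. The pair $(T,T_\partial)$ is unchanged, and a tree test remains a tree test.

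\emph{Step 2: replacing relative homology by absolute homology.} For each facet $z_i=p$ of $Q_\partial$, lengthen $I_i$ by one unit beyond $p$. At the new endpoint $p^+$ set $\varphi_i(p^+)=-D$, with $D$ large. Call the resulting box and function $Q^+$ and $F^+$, and let $Q^+_\partial$ be the union of the new facets. Put $S=S_0(\chi+F^+)$, and let $S_\partial$ be its part over $Q_\partial^+$.

The fiber of $S$ over a cube of $Q_\partial^+$ is a space $B_x(m)$ or $A_x(m,m')$ with $x\in I_0$. We have $m\ge D-C$ and $|m-m'|\le C$, for a constant $C$ independent of $D$. By Lemma~\ref{lem:acyclic}(1), all these fibers are acyclic for large $D$. Hence $H_*(S_\partial)\cong H_*(Q_\partial^+)$. The space $Q^+_\partial$ contains the facet $z_*=L+1$ but not the opposite one, so it is contractible. Therefore
\[
\widetilde H_*(S)\cong H_*(S,S_\partial).
\]

For large $D$, moving $z_i$ from $p$ to $p^+$ always lowers $F^+$. So a cube whose $i$-th factor is the edge from $p$ to $p^+$ lies in $S$ exactly when its face $z_i=p$ does. In $C_*(S,S_\partial)$, the cubes whose $i$-th factor is this edge or the vertex $p$ span a subcomplex. It is the cone of an identity map, so it is acyclic. Dividing out these subcomplexes one facet at a time leaves $C_*(T,T_\partial)$. Thus $\widetilde H_*(S)\cong H_*(\chi;F)$.

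For large $D$, every minimum of $\chi+F^+$ has $z_*=L+1$. By the choice of $L$, it then has $z_0=b$. The minimum value is $\mu(b)+\min\{F^+(z):z_0=b\}$, which is the same for $\chi$ and $\chi'$.

\emph{Step 3: the graph.} For each coordinate $z_i$ of $Q^+$, take the star given by Lemma~\ref{lem:star} for $\varphi_i$, with $R$ large. Join the centers by the edges prescribed by $F^+$, and distinguish the center belonging to $z_0$. This is $\Delta$. Let $n$ be the sum of the constants $\kappa$.

By Lemma~\ref{lem:leaf}, we may replace $\chi+\chi^\Delta$ by
\[
\chi(z_0,y)+\sum_i\tilde\varphi_i(z_i)-\sum_{i<j}e_{ij}z_iz_j ,
\]
where the sums include the index $*$. Over $Q^+$ this equals $\chi+F^++n$. The first and last terms together are bounded below by $-C'(1+\sum z_i^2)$, with $C'$ independent of $R$. So for large $R$ the function exceeds $n$ outside $Q^+$, and it tends to $+\infty$ with $z$, uniformly in $y$. For fixed $z$, the function $\chi+\chi^\Delta$ also tends to $+\infty$ with $y$ and with the coordinates of the leaves. This proves (1). The sublevel set at level $n$ is the nonempty space $S$, so (2) and (3) follow from Step~2.
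\end{proof}

\begin{prop}\label{prop:tests}
Suppose that (c) holds. After adding a single constant to $\chi'$, we have $H_*(\chi;F)\cong H_*(\chi';F)$ for every test. If (c) is assumed only for forests $\Delta$, the same holds for every tree test.
\end{prop}

\begin{proof}
Fix a test, normalize $\chi'$ by $\mu'(b)=\mu(b)$, and take $\Delta$ from Lemma~\ref{lem:realize}. The lowest level at which lattice homology is nonzero is the minimum of the weight function. By (3), the isomorphism in (c) does not shift levels. By (2), it gives $H_*(\chi;F)\cong H_*(\chi';F)$.

It remains to see that the normalization does not depend on $b$. Use the tree test $Q=[b-1,b]$, with $\varphi_0(b-1)=-n$ and $\varphi_0(b)$ large. It shows that $B_{b-1}(n)$ is empty exactly when $B'_{b-1}(n)$ is. Thus $\mu(b)=\mu'(b)$ implies $\mu(b-1)=\mu'(b-1)$, and $\mu-\mu'$ is constant.
\end{proof}

\section{Recovering the master complex}\label{sec:converse}

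In this section we assume (c), and normalize $\chi'$ as in Proposition~\ref{prop:tests}.

\subsection{Arbitrary weight functions}

\begin{lem}\label{lem:arbitrary}
For every integer valued function $f$ on the lattice points of $[a,b]\times[0,1]^k$, the spaces $S_0(\chi+f)$ and $S_0(\chi'+f)$ have the same Betti numbers.
\end{lem}

\begin{proof}
Choose positive integers $a_i$ such that $s=\sum_{i=0}^k a_iz_i$ is injective on these lattice points. Then $f=g(s)$ for an integer valued function $g$ on an interval of integers. For a large integer $\rho$, the function $g(s)+\rho s^2$ is convex on this interval. Comparing second differences gives
\[
f=\ell(s)-\rho s^2+\sum_{j=1}^J\max(0,c_j-s),
\]
where $\ell$ is an integral affine function and the integers $c_j$ may repeat.

Introduce coordinates $u_1,\dots,u_J\in[0,1]$ and put
\[
F=\ell(s)-\rho s^2+\sum_{j=1}^J u_j(c_j-s).
\]
Every mixed term of $F$ has a nonpositive coefficient. So $F$ defines a test, in which we take $Q_\partial$ to be the union of all facets $u_j=0$ and $u_j=1$. The complex $C_*(T,T_\partial)$ is spanned by the cubes $\square\times[0,1]^J$ that lie in $T$. Since $\max_uF=f$, these correspond to the cubes $\square\subset S_0(\chi+f)$. Therefore $H_{*+J}(\chi;F)\cong H_*(S_0(\chi+f))$, and Proposition~\ref{prop:tests} applies.
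\end{proof}

Let $\cP$ be the set of functions $\nu\colon\Z\to\Z\cup\{-\infty\}$ that are finite at only finitely many points, ordered pointwise. For $\nu\in\cP$, let $S(\nu)\subset\R\times\R^V$ be the union of the cubes all of whose vertices satisfy $\chi(x,y)\le\nu(x)$. This is a finite complex, and it grows with $\nu$. Thus
\[
M(\nu)=C_*(S(\nu))
\]
is a complex of functors from $\cP$ to vector spaces. We will show that $M\cong M'$ in the derived category of such functors.

\begin{lem}\label{lem:spaces}
Let $Z$ be a finite simplicial complex. Assign an element $\lambda(\tau)\in\cP$ to each simplex $\tau$, so that $\lambda(\sigma)\ge\lambda(\tau)$ whenever $\sigma\subset\tau$. Then
\[
E=\bigcup_\tau\tau\times S(\lambda(\tau))\subset Z\times\R\times\R^V
\]
has the same Betti numbers as the corresponding space $E'$.
\end{lem}

\begin{proof}
Let $Z$ have $k$ vertices, and identify its nonempty simplices with points of $\{0,1\}^k$. The cubes all of whose vertices are such simplices are the intervals $[\sigma,\tau]$ with $\emptyset\neq\sigma\subset\tau\in Z$. They form the standard cubical subdivision of $Z$, in which the interior of $[\sigma,\tau]$ lies in the interior of $\tau$.

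Choose $[a,b]$ containing every point at which some $\lambda(\tau)$ is finite. Put $f(x,\tau)=-\lambda(\tau)(x)$ when $\tau$ is a simplex and this value is finite. At all other lattice points of $[a,b]\times[0,1]^k$, make $f$ so large that $\chi+f$ and $\chi'+f$ are positive. By the monotonicity of $\lambda$, the fiber of $S_0(\chi+f)$ over $[\sigma,\tau]$ is $S(\lambda(\tau))$. Hence $S_0(\chi+f)$ is homeomorphic to $E$, and likewise for $\chi'$. Now apply Lemma~\ref{lem:arbitrary}.
\end{proof}

\subsection{From spaces to chain complexes}

Fix a finite subposet $\cP_0\subset\cP$. Let $\mathcal D$ be the bounded derived category of functors from $\cP_0$ to finite dimensional vector spaces. The incidence algebra of $\cP_0$ has finite global dimension. So $\bigoplus_i\Hom(X,Y[i])$ is finite dimensional for all $X,Y\in\mathcal D$, and $\mathcal D$ has the Krull--Schmidt property. In this subsection $M$ and $M'$ denote the restrictions to $\cP_0$.

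\begin{lem}\label{lem:hom}
For every $Y\in\mathcal D$, we have $\dim\Hom(M,Y)=\dim\Hom(M',Y)$.
\end{lem}

\begin{proof}
Let $X$ be the linear dual of $Y$, a bounded complex of contravariant functors on $\cP_0$. The dual of $X\otimes^{\mathbf L}_{\cP_0}M$ is $\mathbf R\!\Hom(M,Y)$. So it suffices to show that $X\otimes^{\mathbf L}_{\cP_0}M$ and $X\otimes^{\mathbf L}_{\cP_0}M'$ have the same Betti numbers. Shift $X$ so that it is concentrated in degrees at least $r$, where $r$ is large.

The Dold--Kan correspondence turns $X$ into a contravariant diagram of simplicial vector spaces, which are finite in each degree. Regard these as pointed simplicial sets, and let $W(\nu)$ be their $2r$-skeleta. Form the two-sided bar construction
\[
B(W,\cP_0,S)=\Bigl(\coprod_{\nu_0\le\dots\le\nu_q}|W(\nu_q)|\times\Delta^q\times S(\nu_0)\Bigr)\Big/\sim .
\]

This is a space of the kind considered in Lemma~\ref{lem:spaces}. Indeed, $Z=B(W,\cP_0,\mathrm{pt})$ is the realization of a finite simplicial set. Each point $z\in Z$ has a unique representative with $\nu_0<\dots<\nu_q$ and with its coordinate in the interior of $\Delta^q$. Put $\lambda(z)=\nu_0$. The sets $\{\lambda\ge\nu\}$ are subcomplexes, and we triangulate $Z$ compatibly with them. Since the maps of $S$ are inclusions, $B(W,\cP_0,S)=\{(z,p):p\in S(\lambda(z))\}$.

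The same description applies to the retract $B(\mathrm{pt},\cP_0,S)$ given by the base points. Therefore the quotient
\[
B(W,\cP_0,S)/B(\mathrm{pt},\cP_0,S)=W\wedge^h_{\cP_0}S_+
\]
has the same reduced Betti numbers as $W\wedge^h_{\cP_0}S'_+$.

Let $HX$ be the diagram of Eilenberg--MacLane spectra associated to $X$. Each $W(\nu)$ is $(r-1)$-connected. By the Freudenthal suspension theorem, the natural map $\Sigma^\infty W(\nu)\to HX(\nu)$ has $(2r-2)$-connected cofiber. Smash products with spaces and homotopy colimits preserve this connectivity. So in degrees at most $2r-3$, the reduced homology of $W\wedge^h_{\cP_0}S_+$ is the homology of the spectrum $HX\wedge^h_{\cP_0}S_+$.

This spectrum is an $H\F$-module, and its homotopy groups are $H_*(X\otimes^{\mathbf L}_{\cP_0}M)$. It is therefore a wedge of suspensions of $H\F$, and its homology is
\[
H_*(X\otimes^{\mathbf L}_{\cP_0}M)\otimes H_*(H\F).
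\]
The second factor is the dual Steenrod algebra, whose Poincar\'e series has constant term one. Dividing by this series shows that $X\otimes^{\mathbf L}_{\cP_0}M$ and $X\otimes^{\mathbf L}_{\cP_0}M'$ have the same Betti numbers in degrees at most $2r-3$. Their homology lies within a bounded distance of degree $r$, so for large $r$ this covers all degrees.
\end{proof}

The following is a triangulated version of Auslander's theorem \cite{A}. The proof follows Bongartz \cite{B}.

\begin{lem}\label{lem:auslander}
Let $P,P'\in\mathcal D$, and suppose that $\dim\Hom(P,Y)=\dim\Hom(P',Y)$ for all $Y\in\mathcal D$. Then $P\cong P'$.
\end{lem}

\begin{proof}
Complete any morphism $g\colon Y_1\to Y_2$ to a triangle. Applying $\Hom(P,-)$ gives a bounded exact sequence, in which the ranks of the maps are determined by the dimensions of the terms. Hence $\Hom(P,g)$ and $\Hom(P',g)$ have the same rank.

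Take $g\colon P^{\oplus m}\to P'$ whose components form a basis of $\Hom(P,P')$. Then $\Hom(P,g)$ is onto, so $\Hom(P',g)$ is onto as well. The identity of $P'$ therefore factors through $g$, and $P'$ is a summand of $P^{\oplus m}$. If $P'\neq0$, then $P$ and $P'$ share an indecomposable summand. We cancel it and argue by induction. If $P'=0$, then $\Hom(P,P)=0$ and $P=0$.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}]
Exhaust $\cP$ by finite subposets $\cP_1\subset\cP_2\subset\cdots$. By Lemmas~\ref{lem:hom} and~\ref{lem:auslander}, the set of isomorphisms $M|_{\cP_i}\to M'|_{\cP_i}$ is nonempty. It is finite because $\F$ is finite. So there is a compatible sequence of such isomorphisms.

The complex $M$ is the homotopy colimit of the derived left Kan extensions of the $M|_{\cP_i}$, because its bar resolution is the union of theirs. The Milnor exact sequence shows that
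\[
\Hom(M,M')\longrightarrow\varprojlim_i\Hom(M|_{\cP_i},M'|_{\cP_i})
\]
is onto. We obtain an isomorphism $M\cong M'$ in the derived category of functors on $\cP$.

Let $\nu_x^n\in\cP$ take the value $n$ at $x$, and let $\nu_x^{n,n'}$ take the values $n,n'$ at $x,x+1$. Both are $-\infty$ elsewhere. For a complex $P$ of functors on $\cP$, define
\[
P_x(n)=P(\nu_x^n),\qquad P_x(n,n')=\operatorname{Cone}\bigl(P_x(n)\oplus P_{x+1}(n')\to P(\nu_x^{n,n'})\bigr)[-1].
\]
There are projections from $P_x(n,n')$ to $P_x(n)$ and $P_{x+1}(n')$. The whole construction is functorial and preserves quasi-isomorphisms.

For $P=M$ we have $M_x(n)=C_*(B_x(n))$. The map
\[
\square\longmapsto\bigl(\{x\}\times\square,\ \{x+1\}\times\square,\ [x,x+1]\times\square\bigr)
\]
is a natural quasi-isomorphism $C_*(A_x(n,n'))\to M_x(n,n')$, and it turns the projections into the inclusions. So $M\cong M'$ gives isomorphisms
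\[
C_*(A_x(\cdot,\cdot))\cong C_*(A'_x(\cdot,\cdot)),\qquad C_*(B_x(\cdot))\cong C_*(B_x'(\cdot))
\]
in the derived categories of functors on $\Z^2$ and on $\Z$, and these commute with the inclusions.

All four complexes are bounded complexes of projective functors, with one representable summand for each cube. The first isomorphism is therefore represented by a doubly filtered homotopy equivalence $f_x\colon C\to C'$. The second is represented by a $w_x$-filtered map $g_x$. A natural transformation from $C_*(A_x(\cdot,\cdot))$ or $C_*(A_{x-1}(\cdot,\cdot))$ to $C_*(B'_x(\cdot))$ is the same as a $w_x$-filtered map $C\to C'$. Commutation with the inclusions thus says that $f_x$ and $f_{x-1}$ are both homotopic to $g_x$ through $w_x$-filtered homotopies. This is (a).
\end{proof}

\section{Rational graphs}\label{sec:rational}

We now restrict to forests $\Delta$. Define
\[
\widehat H_*(x;n,n')=H_*\bigl(A_x(n,n'),\,A_x(n-1,n')\cup A_x(n,n'-1)\bigr).
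\]
These are the graded pieces of the knot lattice homology $\widehat{\mathbb{HFK}}$ of \cite{OSS}.

\begin{prop}\label{prop:hfk}
Suppose that (c) holds for all forests $\Delta$. After adding a constant to $\chi'$, we have $\widehat H_*(x;n,n')\cong\widehat H'_*(x;n,n')$ for all $x$, $n$ and $n'$.
\end{prop}

\begin{proof}
Take $Q=[x,x+1]\times[0,1]\times[-1,0]$ and $Q_\partial=\{z_1=1\}\cup\{z_2=-1\}$. Put
\[
F=\varphi_0(z_0)+z_1(x+1-z_0)+z_2(x-z_0),
\]
where $\varphi_0(x)=-n$ and $\varphi_0(x+1)=-n'$. This is a tree test.

Over $z_0=x$, the function $F$ is independent of $z_2$. Over $z_0=x+1$, it is independent of $z_1$. So the cubes over these two vertices span an acyclic subcomplex of $C_*(T,T_\partial)$. Up to a shift by one, the quotient is the total complex of
\begin{multline*}
C_*(A_x(n-1,n'-1))\longrightarrow C_*(A_x(n-1,n'))\oplus C_*(A_x(n,n'-1))\\
\longrightarrow C_*(A_x(n,n')).
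\end{multline*}
Hence $H_{*+1}(\chi;F)\cong\widehat H_*(x;n,n')$, and Proposition~\ref{prop:tests} applies.
\end{proof}

Regard the complex $C$, doubly filtered by $(w_x,w_{x+1})$, as the complex $\bigoplus_{n,n'}C_*(A_x(n,n'))$ of free bigraded $\F[u,v]$-modules. If $G$ is connected and rational, Lemma~\ref{lem:acyclic}(2) shows that it is a free resolution of a monomial submodule of $\F[u^{\pm1},v^{\pm1}]$. The exponents in this submodule are bounded below. So it has finitely many minimal generators $u^{a_j}v^{b_j}$, with $a_0<\dots<a_r$ and $b_0>\dots>b_r$.

The complex is therefore homotopy equivalent to the minimal resolution of this submodule, which is a \emph{staircase}. The Poincar\'e polynomial of $\widehat H$ is
\begin{equation}\label{eq:stair}
p=p_0+zp_1,\qquad p_0=\sum_{j=0}^ru^{a_j}v^{b_j},\qquad p_1=\sum_{j=1}^ru^{a_j}v^{b_{j-1}},
\end{equation}
where $z$ records the $\delta$-grading. It determines the staircase. Factorizations of knot Floer Poincar\'e polynomials were used to detect prime knots in \cite{ALTT}. Here the variable $z$ makes the factorization transparent.

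\begin{lem}\label{lem:irred}
If $r\ge1$, the polynomial \eqref{eq:stair} is irreducible in $\Z[u^{\pm1},v^{\pm1},z]$.
\end{lem}

\begin{proof}
Since $p$ is linear in $z$, it suffices to show that any common factor $q(u,v)$ of $p_0$ and $p_1$ is a unit. We have $p_0(u,1)-p_1(u,1)=u^{a_0}$, so $q(u,1)$ is a unit.

Call the difference between the largest and the smallest exponent of $u$ the $u$-span. It is additive under products, and it cannot increase on setting $v=1$. For $p_0$ it does not decrease either. Hence the $u$-span of $q$ equals that of $q(u,1)$, which is zero. By symmetry the $v$-span of $q$ is zero too. So $q$ is a monomial, and its coefficient is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The weight $w_x$ is a function of $x$ plus a sum of contributions from the components of $G$. So, up to a shift, the doubly filtered complex $(C,w_x,w_{x+1})$ is homotopy equivalent to a tensor product of staircases. Its Poincar\'e polynomial is a monomial times a product of polynomials \eqref{eq:stair}. The same holds for $\Gamma'$.

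By Proposition~\ref{prop:hfk}, the two Poincar\'e polynomials are equal. By Lemma~\ref{lem:irred} and unique factorization, the staircases with $r\ge1$ agree up to order and shifts, and the total shifts agree. This gives a doubly filtered homotopy equivalence $f_x$ for each $x$.

By (F2) and the K\"unneth formula, $(C,w_x)$ and $(C',w'_x)$ are both free resolutions of $\F[U]$. Any two filtered homotopy equivalences between them induce the same map on homology, so they are filtered homotopic. In particular this holds for $f_{x-1}$ and $f_x$, which proves (a).

Suppose finally that $G$ and $G'$ represent $S^3$. Each of their components then represents $S^3$, and is a resolution graph of a smooth point by Mumford's theorem \cite{M}. The knot of the distinguished vertex is thus a connected sum of algebraic knots, one for each component, some of which may be trivial. By \cite{OSSL}, the Alexander polynomial of a summand is $p(t^{-1},t,-1)$ up to a unit, where $p$ is its polynomial \eqref{eq:stair}. An algebraic knot is determined by its Alexander polynomial \cite{Bu,Za}. The two knots therefore have the same nontrivial summands. Since algebraic knots are invertible, the two knots are isotopic.
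\end{proof}

\end{document}
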